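\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\A}{\mathscr{A}}

\title{Rainbow induced trees in colourings with few colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Seymour asked whether, for every forest $F$, every optimal colouring of a graph of bounded clique number and large chromatic number contains a rainbow induced copy of $F$. We prove this for every tree of radius two, which yields a rainbow version of a theorem of Kierstead and Penrice. The colouring may be very far from optimal: if a graph $G$ of bounded clique number has a proper $p$-colouring with no rainbow induced copy of such a tree, then $\chi(G)\le(\ln p)^{O(1)}$. Some dependence on $p$ is necessary.

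For an arbitrary forest, we obtain the same bound when only the paths starting at the root have to be induced, and also when $G$ has no large rainbow complete bipartite subgraph. The general question contains the Gy\'arf\'as--Sumner conjecture, and we leave it open. Finally, we settle in the negative a second question of Scott and Seymour, on induced paths in graphs covered by independent sets. It fails already for paths on three vertices.
\end{abstract}

\section{Introduction}

A subgraph of a properly coloured graph is \emph{rainbow} if no two of its vertices share a colour. We are interested in the rainbow induced subgraphs that are forced by a large chromatic number when the clique number is bounded. Only forests can be forced, since there are graphs of large girth and large chromatic number.

For arbitrary colourings the answer is known. Scott and Seymour~\cite{SS9} proved that every path is forced. On the other hand, Kierstead and Trotter~\cite{KT} observed that the shift graph on the triples of $\{1,\dots,p\}$, with each triple coloured by its middle element, has no rainbow $K_{1,3}$. This graph is triangle-free and its chromatic number has order $\ln\ln p$, so its colouring is extremely wasteful. This led Scott and Seymour to the following question in their survey~\cite{survey}.

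\begin{question}\label{q:forest}
Let $F$ be a forest and $\omega$ an integer. If $G$ has clique number at most $\omega$ and $\chi(G)$ is large enough, does every proper $\chi(G)$-colouring of $G$ contain a rainbow induced copy of $F$?
\end{question}

Without the word ``rainbow'', this is the Gy\'arf\'as--Sumner conjecture~\cite{Gya,Sum}. That conjecture was proved for trees of radius two by Gy\'arf\'as, Szemer\'edi, and Tuza~\cite{GST} when $\omega=2$, and by Kierstead and Penrice~\cite{KP} for all $\omega$. We refer to~\cite{survey} for the other known cases, and to~\cite{BB} for a recent general bound that is polylogarithmic in the number of vertices. These results do not answer Question~\ref{q:forest}, since the trees they provide may use very few colours.

To our knowledge, paths and stars were the only trees for which Question~\ref{q:forest} had been answered. The case of stars is explained by a lemma of Corsini, Picasarri-Arrieta, Pierron, Pirot, and Robinson~\cite{CPPPR}. They show that in a proper colouring with $p=\chi(G)+k$ colours, the closed neighbourhoods of some $k+1$ vertices together see every colour. Hence one closed neighbourhood sees at least $p/(k+1)$ colours, and if this ratio is large then Ramsey's theorem gives a large rainbow induced star. Our main result answers Question~\ref{q:forest} for all trees of radius two. Throughout the paper, $p\ge3$.

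\begin{theorem}\label{thm:main}
Let $F$ be a forest in which every component is a path or has radius at most two, and let $\omega\ge1$. There is a constant $C$ such that, if a graph $G$ of clique number at most $\omega$ has a proper $p$-colouring with no rainbow induced copy of $F$, then
\[\chi(G)\le C(\ln p)^C.\]
\end{theorem}

The shift graphs above show that the bound cannot be made independent of $p$. Taking $\varepsilon=1/(2C)$ gives the following, which in particular covers optimal colourings.

\begin{corollary}
For $F$ and $\omega$ as in Theorem~\ref{thm:main}, there is $\varepsilon>0$ such that the following holds. If $G$ has clique number at most $\omega$ and $\chi(G)$ is large enough, then every proper colouring of $G$ with at most $\exp(\chi(G)^\varepsilon)$ colours contains a rainbow induced copy of $F$.
\end{corollary}

We do not answer Question~\ref{q:forest} for all forests, but we prove two relaxations of it in full generality. A copy of a rooted tree in $G$ is \emph{path-induced} if each of its paths that starts at the root is induced in $G$. The first relaxation is a rainbow version of a theorem of Nguyen, Scott, and Seymour~\cite{NSS}.

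\begin{theorem}\label{thm:pathinduced}
For every rooted tree $T$ and every $\omega\ge1$, there is a constant $C$ such that, if a graph $G$ of clique number at most $\omega$ has a proper $p$-colouring with no rainbow path-induced copy of $T$, then
\[\chi(G)\le C(\ln p)^{\omega-1}.\]
\end{theorem}

The second is a rainbow version of the fact that the Gy\'arf\'as--Sumner conjecture holds for graphs with no $K_{s,s}$ subgraph (see~\cite{KP,SSS}).

\begin{theorem}\label{thm:biclique}
For every forest $F$ and every $s\ge1$, there is a constant $C$ such that, if $G$ has a proper $p$-colouring with no rainbow induced copy of $F$ and no rainbow $K_{s,s}$ subgraph, then
\[\chi(G)\le C(\ln p)^{2s-2}.\]
\end{theorem}

Scott and Seymour also proposed to extend their theorem on paths in another direction, by letting the colour classes overlap~\cite[Section~3]{SS9}.

\begin{question}\label{q:cover}
Let $s\ge1$, let $G$ be a triangle-free graph of sufficiently large chromatic number, and let $\A$ be a family of independent sets with union $V(G)$. Must $G$ have an induced path $P$ on $s$ vertices such that, for each $v\in V(P)$, some $X\in\A$ satisfies $X\cap V(P)=\{v\}$?
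\end{question}

The answer is trivially positive when $s\le2$. We settle the question by showing that it is negative for every $s\ge3$.

\begin{theorem}\label{thm:cover}
There are triangle-free graphs $G$ of arbitrarily large chromatic number, each with a family $\A$ of independent sets covering $V(G)$, such that the following holds. The two ends of any path on three vertices can be named $u$ and $w$ so that every member of $\A$ containing $w$ also contains $u$.
\end{theorem}

Our positive results share a theme with the lemma of~\cite{CPPPR}. There, if no neighbourhood saw many colours, then moving vertices to their smallest available colour would produce a better colouring. This is applied repeatedly in~\cite{CPPPR}, while keeping track of the excess $k$. We have to pass to subgraphs that keep only a small fraction of the chromatic number, so we need an argument that tolerates a huge excess. We obtain it from cover-free families, as used by Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl, and Seress~\cite{EFHKRS} and by Linial~\cite{Lin}. We also borrow from~\cite{GST,KP,SS13} the idea of organising the graph around large complete multipartite subgraphs.

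\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes the notation and provides two recolouring lemmas. Theorems~\ref{thm:pathinduced} and~\ref{thm:biclique} are proved in Section~\ref{sec:all}. They give the base case for Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:two}. Section~\ref{sec:cover} contains the construction for Theorem~\ref{thm:cover}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and notation}

All graphs are finite and simple. We write $[k]=\{1,\dots,k\}$, and $\chi(X)=\chi(G[X])$ for $X\subseteq V(G)$. A \emph{$p$-coloured graph} is a graph $G$ together with a proper colouring $\sigma\colon V(G)\to[p]$, which need not be surjective. A set $X$ \emph{spans} the colours in $\sigma(X)$. Two disjoint sets are \emph{anticomplete} if no edge joins them.

A quantity is \emph{polylogarithmic} if it is at most $C(\ln p)^C$, where $C$ may depend on the parameters that have been fixed, but not on $G$, $\sigma$, or $p$.

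We let $T_m$ be the rooted tree in which the root has $m$ \emph{children}, each adjacent to $m$ \emph{leaves}. Every tree of radius at most two is an induced subgraph of some $T_m$.

\subsection{Basic properties and well-known results}

Once $\omega$ is fixed, $r(k)$ denotes an integer such that every graph with at least $r(k)$ vertices and clique number at most $\omega$ has an independent set of size $k$. It exists by Ramsey's theorem. We also use K\H{o}nig's theorem: a bipartite graph with no matching of size $k$ has a vertex cover of size less than $k$.

The underlying graph of a loopless digraph of maximum out-degree at most $d$ is $2d$-degenerate. This gives the following.

\begin{proposition}\label{prop:digraph}
A loopless digraph of maximum out-degree at most $d$ is $(2d+1)$-colourable. In particular, if it has $(2d+1)k$ vertices, then some $k$ of them span no arc.
\end{proposition}

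The next statement is the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, applied to the bipartite graph that records adjacency between a copy of $A$ and a copy of $B$.

\begin{theorem}[K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}]\label{thm:kst}
For all $s\ge1$ and $\varepsilon>0$ there is $D$ such that the following holds. If $A$ and $B$ are sets of at least $D$ vertices in a graph with no $K_{s,s}$ subgraph, then at most $\varepsilon|A||B|$ pairs in $A\times B$ are adjacent.
\end{theorem}

\subsection{Two recolouring lemmas}

The first lemma lets each vertex get rid of a bounded number of colours. Its proof is the standard one from~\cite{EFHKRS,Lin}, and we include it because we apply it to conflicts that need not be edges.

\begin{lemma}\label{lem:sep}
Let $G$ be a $p$-coloured graph, let $d\ge1$, and for each vertex $v$ let $K(v)$ be a set of at most $d$ colours. Then $V(G)$ has a partition into at most $\lceil e(d+1)^2\ln p\rceil$ parts such that $\sigma(u)\notin K(v)$ whenever $u$ and $v$ lie in the same part and have distinct colours.
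\end{lemma}

\begin{proof}
Let $N=\lceil e(d+1)^2\ln p\rceil$. Give each colour $a$ a random set $S_a\subseteq[N]$, containing each element independently with probability $1/(d+1)$. Fix a colour $a$ and a set $K\subseteq[p]\setminus\{a\}$ of size at most $d$. Each element of $[N]$ lies in $S_a\setminus\bigcup_{b\in K}S_b$ with probability at least $1/(e(d+1))$. So this set is empty with probability less than
\[\exp\Big(-\frac{N}{e(d+1)}\Big)\le p^{-(d+1)}.\]
There are at most $p^{d+1}$ pairs $(a,K)$, so we can choose the sets $S_a$ so that none of these differences is empty.

Now recolour each vertex $v$ with the smallest element of $S_{\sigma(v)}$ that lies in no $S_b$ with $b\in K(v)\setminus\{\sigma(v)\}$. Suppose that $u$ and $v$ both receive $j$ and that $\sigma(u)\ne\sigma(v)$. Then $j\in S_{\sigma(u)}$, and hence $\sigma(u)\notin K(v)$.
\end{proof}

The second lemma replaces the colours by labels from a set of arbitrary size, at the price of an extra hypothesis. Let $\varphi\colon V(G)\to I$ be any map, and let $J(v)\subseteq I\setminus\{\varphi(v)\}$ for each vertex $v$. A \emph{$k$-fan} consists of vertices $v_1,\dots,v_k$ with distinct colours and the same value of $\varphi$, together with distinct labels $j_1\in J(v_1),\dots,j_k\in J(v_k)$.

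\begin{lemma}\label{lem:fan}
Let $G$ be a $p$-coloured graph, and let $\varphi$ and $J$ be as above, with $|J(v)|\le d$ for every $v$. If there is no $k$-fan, then $V(G)$ has a partition into $O_{d,k}(\ln p)$ parts such that $\varphi(u)\notin J(v)$ whenever $u$ and $v$ lie in the same part and have distinct colours.
\end{lemma}

\begin{proof}
For $i\in I$, form a bipartite graph between $[p]$ and $I\setminus\{i\}$ by joining $\sigma(v)$ to every element of $J(v)$, for each $v\in\varphi^{-1}(i)$. A matching of size $k$ would give a $k$-fan. So this graph has a vertex cover $K_i\cup J_i$ of size less than $k$, with $K_i\subseteq[p]$ and $J_i\subseteq I\setminus\{i\}$. Let $V_1$ be the set of vertices $v$ with $\sigma(v)\in K_{\varphi(v)}$, and let $V_2=V(G)\setminus V_1$.

We partition $V_1$ by Lemma~\ref{lem:sep}, with $K(v)=\bigcup_{j\in J(v)}K_j$. If $u,v\in V_1$ and $\varphi(u)\in J(v)$, then $\sigma(u)\in K(v)$. So $u$ and $v$ have the same colour or lie in distinct parts.

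Every $v\in V_2$ satisfies $J(v)\subseteq J_{\varphi(v)}$. By Proposition~\ref{prop:digraph}, we can split $I$ into $2k+1$ classes so that no $i$ shares its class with an element of $J_i$. We partition $V_2$ according to the class of $\varphi(v)$.
\end{proof}

\section{Rainbow copies of arbitrary trees}\label{sec:all}

\subsection{Path-induced trees}

We try to grow the tree from a given vertex. When this fails, the vertices that were explored can be set aside, because each of them sees only a few colours in the rest of the graph.

\begin{proof}[Proof of Theorem~\ref{thm:pathinduced}]
Let $D=|V(T)|$ and let $h$ be the depth of $T$; we may assume that $h\ge1$. We use induction on $\omega$, the case $\omega=1$ being clear. So there is an integer $\tau=O((\ln p)^{\omega-2})$ such that $\chi(N(v))\le\tau$ for every vertex $v$.

Consider pairs $(v,R)$ with $R\subseteq V(G)\setminus\{v\}$. Every pair is \emph{$0$-good}. For $j\ge1$, the pair $(v,R)$ is \emph{$j$-good} if the vertices $u\in N(v)\cap R$ for which $(u,R\setminus N(v))$ is $(j-1)$-good span at least $D$ colours. Enlarging $R$ preserves this property.

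No pair is $h$-good. Otherwise we could embed $T$ from the root downwards, following the definition and choosing an unused colour for each new vertex. The set $R$ attached to an embedded vertex contains no neighbour of its proper ancestors, so this copy would be path-induced and rainbow.

\begin{claim}\label{cl:explore}
Suppose that $(v,R)$ is not $j$-good. Then there is a set $S$ with $v\in S\subseteq R\cup\{v\}$, and for each $x\in S$ a set $K(x)$ of at most $jD$ colours and a label $c(x)\in[j(\tau+1)]$, such that:
\begin{enumerate}[label=(\roman*)]
\item if $x\in S$ is adjacent to $y\in R\setminus S$, then $\sigma(y)\in K(x)$;
\item if $x,y\in S$ are adjacent and $c(x)=c(y)$, then $\sigma(y)\in K(x)$ or $\sigma(x)\in K(y)$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
We use induction on $j\ge1$. Let $K_0$ be the set of colours of the vertices $u\in N(v)\cap R$ for which $(u,R\setminus N(v))$ is $(j-1)$-good, so $|K_0|<D$. Let $u_1,\dots,u_\ell$ be the vertices of $N(v)\cap R$ whose colour is not in $K_0$. Note that $\ell=0$ if $j=1$.

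For $i=1,\dots,\ell$ in turn, let
\[R_i=R\setminus\big(N(v)\cup S_1\cup\dots\cup S_{i-1}\big).\]
The pair $(u_i,R_i)$ is not $(j-1)$-good, so induction gives a set $S_i$, with its colour sets and labels. Let $S=\{v\}\cup S_1\cup\dots\cup S_\ell$. Set $K(v)=K_0$, and add $K_0$ to $K(x)$ for every other $x\in S$. Relabel $v,u_1,\dots,u_\ell$ by a proper colouring that uses the $\tau+1$ largest labels.

For (i), if $y\in N(v)$ then $\sigma(y)\in K_0$. Otherwise $x\in S_i$ for some $i$, and $y\in R_i\setminus S_i$, so induction applies. For (ii), neither vertex is among $v,u_1,\dots,u_\ell$, so we may assume that $x\in S_i$ and $y\in S_{i'}\setminus\{u_{i'}\}$ with $i\le i'$. If $i=i'$, we use (ii) for $S_i$. If $i<i'$, then $y\in R_i\setminus S_i$ and we use (i) for $S_i$.
\end{proofclaim}

Apply Claim~\ref{cl:explore} with $j=h$ to any vertex $v$ and $R=V(G)\setminus\{v\}$. Delete the resulting set $S$, and repeat until no vertex is left. Every edge $xy$ of $G$ now satisfies $c(x)\ne c(y)$, or $\sigma(y)\in K(x)$, or $\sigma(x)\in K(y)$. Hence $c$ is a proper colouring of each part given by Lemma~\ref{lem:sep}, and
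\[\chi(G)\le h(\tau+1)\lceil e(hD+1)^2\ln p\rceil=O\big((\ln p)^{\omega-1}\big).\qedhere\]
\end{proof}

\subsection{Excluding a rainbow complete bipartite graph}

\begin{proof}[Proof of Theorem~\ref{thm:biclique}]
Let $T$ be a rooted tree that contains $F$ as an induced subgraph, and let $h$ be its depth. Let $D\ge\max\{2,|V(T)|\}$ satisfy Theorem~\ref{thm:kst} with $\varepsilon=|V(T)|^{-2}$, and let $T'$ be the complete $D$-ary tree of depth $h$. Cliques are rainbow, so $G$ has clique number at most $2s-1$. By Theorem~\ref{thm:pathinduced}, it suffices to show that $G$ has no rainbow path-induced copy of $T'$.

Suppose that it has one. The vertices of this copy induce a graph with no $K_{s,s}$ subgraph. Embed $T$ in the copy at random, sending root to root, and sending the children of each vertex by a uniformly random injection to the children of its image.

Let $x$ and $z$ be vertices of $T$, neither an ancestor of the other, and condition on the image $w$ of their last common ancestor. Let $A$ and $B$ be the sets of descendants of $w$ at the depths of $x$ and $z$ respectively. The images of $x$ and $z$ form a uniformly random pair among those in $A\times B$ that descend from distinct children of $w$. These make up at least half of $A\times B$, so the two images are adjacent with probability at most $2\varepsilon$. There are fewer than $|V(T)|^2/2$ such pairs $\{x,z\}$, so for some embedding none of them is adjacent. This embedding is rainbow and induced, a contradiction.
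\end{proof}

\section{Rainbow induced trees of radius two}\label{sec:two}

This section contains the proof of Theorem~\ref{thm:main}. An \emph{$(s,\beta)$-core} is a rainbow set of vertices that induces a complete $\beta$-partite graph with all parts of size $s$. Theorem~\ref{thm:biclique} deals with graphs that have no $(s,2)$-core, and we proceed by induction on $\beta$.

Here is the plan for the induction step. We take a maximal family of pairwise anticomplete cores. The vertices with many neighbours in one of them have small chromatic number, by several applications of the recolouring lemmas. Any other vertex attached to a core obtains from it one branch of a copy of $T_m$. We then start again inside the set of these vertices. A vertex that survives many rounds has collected enough branches to be the root of $T_m$.

Fix integers $m,\xi\ge1$ and $\omega,\beta\ge2$, and set
\[n=|V(T_m)|=1+m+m^2,\qquad \eta=mn,\qquad\theta=n\eta,\qquad\lambda=n(\theta+1),\qquad\zeta=\xi+n\lambda.\]
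A \emph{core} will mean a $(\zeta,\beta)$-core. Until Section~\ref{sec:end}, $G$ is a $p$-coloured graph with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item $G$ has clique number at most $\omega$ and no rainbow induced $T_m$.
\item $G$ has no $(\xi,\beta+1)$-core.
\item The neighbourhood of every vertex has polylogarithmic chromatic number.
\item Every set of vertices that contains no core has polylogarithmic chromatic number.
\end{enumerate}
Our aim is to show that $\chi(G)$ is polylogarithmic.

\subsection{Attachments to a core}

Let $Y$ be a core and $u\notin Y$. We write $d(u,Y)$ for the largest number of neighbours of $u$ in a single part of $Y$. We say that $u$ is \emph{dense on $Y$} if it has at least $\xi$ neighbours in every part. Let $\Delta=\beta\zeta+2^{\beta\zeta}r(\xi)$.

\begin{lemma}\label{lem:dense}
The vertices that are dense on a given core $Y$ span fewer than $\Delta$ colours.
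\end{lemma}

\begin{proof}
Otherwise we can choose a rainbow set of $2^{\beta\zeta}r(\xi)$ such vertices that uses no colour of $Y$. Among them, $r(\xi)$ have the same neighbours in $Y$, and $\xi$ of these are independent. Adding $\xi$ of their common neighbours from each part of $Y$ gives a $(\xi,\beta+1)$-core, contrary to (A2).
\end{proof}

In the greedy choices below, we always pick from a rainbow set. Each vertex chosen earlier therefore rules out at most one candidate on account of its colour.

\begin{lemma}\label{lem:multi}
Let $0\le q\le\theta$, and let $Y_1,\dots,Y_m$ be disjoint cores such that $d(y,Y_i)\le q$ whenever $i<j$ and $y\in Y_j$. Then every vertex $u$ outside these cores is dense on some $Y_i$, or satisfies $d(u,Y_i)<n(q+1)$ for some $i$.
\end{lemma}

\begin{proof}
Suppose not. Then each $Y_i$ has distinct parts $A_i$ and $B_i$ such that $u$ has at least $n(q+1)$ neighbours in $A_i$ and fewer than $\xi$ in $B_i$. Indeed, let $A_i$ be a part where $u$ has the most neighbours. If this number is at least $\xi$, then $B_i$ exists because $u$ is not dense on $Y_i$; otherwise any other part will do. Note that $|B_i\setminus N(u)|>\zeta-\xi\ge n(q+1)$.

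Take $u$ as the root. For $i=m,m-1,\dots,1$, choose a child in $A_i\cap N(u)$ and $m$ leaves in $B_i\setminus N(u)$. We require each of them to have an unused colour, and to have no neighbour among the vertices chosen from $Y_{i+1},\dots,Y_m$. Fewer than $n$ vertices have been chosen at any step, and each rules out at most $q+1$ candidates, so this is possible. The result is a rainbow induced $T_m$, contrary to (A1).
\end{proof}

\subsection{Vertices with many neighbours in a core}

\begin{lemma}\label{lem:heavy}
Let $\Y$ be a family of pairwise disjoint and pairwise anticomplete cores. Let $H$ be a set of vertices outside these cores, each of which satisfies $d(v,Y)>\theta$ for some $Y\in\Y$. Then $\chi(H)$ is polylogarithmic.
\end{lemma}

\begin{proof}
For each $v\in H$, fix a core $Y(v)\in\Y$ with $d(v,Y(v))>\theta$. For $W\subseteq H$ and $Y\in\Y$, write $W(Y)=\{v\in W:Y(v)=Y\}$. We refine a partition of $H$ four times, each time splitting every part into polylogarithmically many, and we end with independent sets.

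Number the vertices of each core from $1$ to $\beta\zeta$, and split $H$ according to the set of numbers that appear in $N(v)\cap Y(v)$. Within a class, the vertices with a given core have a common neighbour. By (A3), we can split further so that these vertices are independent. Let $W_0$ be one of the resulting parts. Then, for every $Y\in\Y$, the set $W_0(Y)$ is independent, and some part of $Y$ has a subset $A(Y)$ of size more than $\theta$ whose vertices are all adjacent to all of $W_0(Y)$.

\begin{claim}\label{cl:one}
$W_0$ splits into polylogarithmically many parts $W_1$ with the following property: if $u,v\in W_1$ have distinct colours and $Y(u)\ne Y(v)$, then $d(u,Y(v))<\eta$.
\end{claim}

\begin{proofclaim}
For $v\in W_0$, let $J_0(v)$ be the set of cores $Y\in\Y$ such that $v$ is not dense on $Y$ and $d(v,Y)\ge n$. By Lemma~\ref{lem:multi} with $q=0$, we have $|J_0(v)|<m$. Let $J_1(v)$ be the set of cores $Y\in J_0(v)\setminus\{Y(v)\}$ with $d(v,Y)\ge\eta$.

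Let $k=(2(m+\Delta)+1)m$. Suppose that there is a $k$-fan for the map $v\mapsto Y(v)$ and the sets $J_1(v)$. It consists of vertices $v_1,\dots,v_k\in W_0(Y)$ with distinct colours, and distinct cores $Y_i\in J_1(v_i)$, all different from $Y$. For $i\ne j$, draw an arc from $i$ to $j$ if $Y_j\in J_0(v_i)$ or $v_j$ is dense on $Y_i$. By Lemma~\ref{lem:dense}, every out-degree is at most $m+\Delta$. By Proposition~\ref{prop:digraph}, we may assume that $[m]$ spans no arc. Then $d(v_i,Y_j)<n$ for all distinct $i,j\in[m]$.

Take a root in $A(Y)$, with children $v_1,\dots,v_m$. Choose the leaves at $v_i$ among $\eta$ of its neighbours in one part of $Y_i$, avoiding the colours already used and the neighbours of the other children. At most $m(n-1)<\eta$ candidates are ruled out at each step. Since the cores are pairwise anticomplete, we obtain a rainbow induced $T_m$, a contradiction.

So Lemma~\ref{lem:fan} applies. We refine its partition by Lemma~\ref{lem:sep}, taking for $K(v)$ the set of colours of the vertices that are dense on $Y(v)$. Let $u$ and $v$ lie in the same part, with distinct colours and distinct cores. Then $u$ is not dense on $Y(v)$ and $Y(v)\notin J_1(u)$, so $d(u,Y(v))<\eta$.
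\end{proofclaim}

Fix such a part $W_1$.

\begin{claim}\label{cl:two}
There are sets $J_2(v)\subseteq\Y$ of size less than $r(m)$, for $v\in W_1$, and a partition of $W_1$ into polylogarithmically many parts $W_2$, such that $Y(u)\in J_2(v)$ whenever $u,v\in W_2$ are adjacent.
\end{claim}

\begin{proofclaim}
Fix $v\in W_1$. Form a bipartite graph between $[p]$ and $\Y$ by joining $\sigma(u)$ to $Y(u)$ for each $u\in N(v)\cap W_1$. Suppose that it has a matching of size $r(m)$. Then $v$ has $m$ independent neighbours $u_1,\dots,u_m\in W_1$ with distinct colours and distinct cores. None of these cores is $Y(v)$, since $W_0(Y(v))$ is independent.

Take $v$ as the root and $u_1,\dots,u_m$ as its children. Choose the leaves at $u_i$ in $A(Y(u_i))$, avoiding the colours already used and the neighbours of the root and of the other children. By Claim~\ref{cl:one}, fewer than $m\eta+n\le\theta$ candidates are ruled out at each step. We obtain a rainbow induced $T_m$, a contradiction.

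Hence the bipartite graph has a vertex cover $K(v)\cup J_2(v)$ of size less than $r(m)$, with $K(v)\subseteq[p]$ and $J_2(v)\subseteq\Y$. Lemma~\ref{lem:sep}, applied with the sets $K(v)$, gives the required partition.
\end{proofclaim}

Fix such a part $W_2$. For $v\in W_2$, let $J_3(v)$ be the set of cores $Y$ such that $N(v)\cap W_2(Y)$ spans at least $n$ colours. Note that $J_3(v)\subseteq J_2(v)\setminus\{Y(v)\}$. Let $k'=(2(n+1)r(m)+1)m$.

\begin{claim}\label{cl:three}
There is no $k'$-fan in $W_2$ for the map $v\mapsto Y(v)$ and the sets $J_3(v)$.
\end{claim}

\begin{proofclaim}
Suppose that $v_1,\dots,v_{k'}\in W_2(Y)$ have distinct colours and that the cores $Y_i\in J_3(v_i)$ are distinct. Let $L_i$ be a rainbow set of $n$ neighbours of $v_i$ in $W_2(Y_i)$; it is independent. For $i\ne j$, draw an arc from $i$ to $j$ if $Y_j\in J_2(x)$ for some $x\in L_i\cup\{v_i\}$. Every out-degree is at most $(n+1)r(m)$, so we may assume that $[m]$ spans no arc. By Claim~\ref{cl:two}, the sets $L_i\cup\{v_i\}$ and $L_j$ are then anticomplete for all distinct $i,j\in[m]$.

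Take $v_1,\dots,v_m$ as the children, and choose $m$ leaves in each $L_i$, always with an unused colour. It remains to choose the root. Each leaf $x$ satisfies $\sigma(x)\ne\sigma(v_1)$ and $Y(x)\ne Y(v_1)=Y$, so it has fewer than $\eta$ neighbours in $A(Y)$ by Claim~\ref{cl:one}. Since $m^2\eta+n\le\theta$, some vertex of $A(Y)$ has an unused colour and is adjacent to no leaf. It completes a rainbow induced $T_m$, a contradiction.
\end{proofclaim}

For $v\in W_2$, let $K'(v)$ be the set of colours of the neighbours $u\in W_2$ of $v$ with $Y(u)\notin J_3(v)$. By Claim~\ref{cl:two} and the definition of $J_3$, we have $|K'(v)|\le n\,r(m)$. Partition $W_2$ by Lemma~\ref{lem:fan} with the sets $J_3(v)$, and refine this partition by Lemma~\ref{lem:sep} with the sets $K'(v)$. Every edge $uv$ of $G[W_2]$ satisfies $Y(u)\in J_3(v)$ or $\sigma(u)\in K'(v)$. Hence all the resulting parts are independent.
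\end{proof}

\subsection{Vertices with few neighbours in every core}

The next lemma describes one round of the procedure outlined at the start of this section.

\begin{lemma}\label{lem:round}
There is a polylogarithmic number $M$ such that every $X\subseteq V(G)$ has a subset $X'$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\chi(X)\le M(\chi(X')+1)$.
\item For each $v\in X'$, there are a core $Y\subseteq X\setminus X'$ and a neighbour $a\in Y$ of $v$ such that $d(w,Y)\le\theta$ and $\sigma(w)\ne\sigma(a)$ for every $w\in X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Y$ be a maximal family of pairwise disjoint and pairwise anticomplete cores contained in $X$, and let $U$ be their union. Then $\chi(U)\le\beta$. The vertices of $X\setminus U$ with no neighbour in $U$ contain no core, so their chromatic number is polylogarithmic by (A4). By Lemma~\ref{lem:heavy}, the same holds for the vertices $v\in X\setminus U$ with $d(v,Y)>\theta$ for some $Y\in\Y$.

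Each remaining vertex $v\in X$ has a neighbour $a(v)\in U$, and satisfies $d(v,Y)\le\theta$ for all $Y\in\Y$. Partition these vertices by Lemma~\ref{lem:sep} with $K(v)=\{\sigma(a(v))\}$. Let $X'$ be a part of largest chromatic number, or the empty set if no vertex remains. Then (i) holds for a suitable $M$.

For (ii), take $a=a(v)$ and the core of $\Y$ that contains it, and let $w\in X'$. If $\sigma(w)\ne\sigma(v)$, then $\sigma(w)\ne\sigma(a)$ by Lemma~\ref{lem:sep}. If $\sigma(w)=\sigma(v)$, the same follows because $a$ is adjacent to $v$.
\end{proof}

\begin{proposition}\label{prop:step}
Under {\rm(A1)--(A4)}, $\chi(G)$ is polylogarithmic.
\end{proposition}

\begin{proof}
Let $t=(2(m+\Delta)+1)\,r(m)$. Let $X_0=V(G)$, and for $i\in[t]$ let $X_i$ be obtained from $X_{i-1}$ by Lemma~\ref{lem:round}. If $X_t$ is empty, then $\chi(G)\le M+M^2+\dots+M^t$ and we are done. So suppose that there is a vertex $v\in X_t$.

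For each $i\in[t]$, Lemma~\ref{lem:round} gives a core $Y_i\subseteq X_{i-1}\setminus X_i$ and a neighbour $a_i\in Y_i$ of $v$. These cores are disjoint. If $i<j$, then $Y_j\cup\{v\}\subseteq X_i$, so
\begin{equation}\label{eq:later}
d(w,Y_i)\le\theta\quad\text{for all }w\in Y_j\cup\{v\},
\end{equation}
and also $\sigma(a_j)\ne\sigma(a_i)$. Since $v\in X_t$, we have $d(v,Y_t)\le\theta$ as well.

We next control the neighbours of $a_i$ in the later cores. For $i<j$, draw an arc from $j$ to $i$ if $a_i$ is dense on $Y_j$. Draw an arc from $i$ to $j$ if $a_i$ is not dense on $Y_j$ and $d(a_i,Y_j)\ge\lambda$. Each index is the tail of fewer than $\Delta$ arcs of the first kind, by Lemma~\ref{lem:dense}, since the $a_i$ have distinct colours. It is the tail of fewer than $m$ arcs of the second kind, by~\eqref{eq:later} and Lemma~\ref{lem:multi} with $q=\theta$. So some $r(m)$ indices span no arc. Among them we find a set $I$ of size $m$ such that $\{a_i:i\in I\}$ is independent. Then
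\begin{equation}\label{eq:earlier}
d(a_i,Y_j)<\lambda\quad\text{for all }i,j\in I\text{ with }i<j.
\end{equation}

Take $v$ as the root and the vertices $a_i$ with $i\in I$ as its children. For $j\in I$ in decreasing order, choose $m$ leaves in a part of $Y_j$ that does not contain $a_j$. We require each leaf to have an unused colour, and to have no neighbour among the vertices already chosen outside $Y_j$. By~\eqref{eq:later} and~\eqref{eq:earlier}, and since $\theta<\lambda$, each vertex already chosen rules out at most $\lambda$ candidates. As $\zeta>n\lambda$, this is possible. We obtain a rainbow induced $T_m$, contrary to (A1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

We first treat $F=T_m$, by induction on $\omega$. The case $\omega=1$ is clear. Let $\omega\ge2$, and consider the $p$-coloured graphs that satisfy (A1). They satisfy (A3) by induction. We prove the following statement for every $\beta\ge2$.

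\medskip\noindent
$(\mathrm P_\beta)$\quad For each fixed $s\ge1$, the graphs that satisfy (A1) and have no $(s,\beta)$-core have polylogarithmic chromatic number.
\medskip

A rainbow $K_{r(s),r(s)}$ subgraph contains an $(s,2)$-core, so $(\mathrm P_2)$ follows from Theorem~\ref{thm:biclique}. Assume $(\mathrm P_\beta)$, and let $G$ satisfy (A1) and have no $(\xi,\beta+1)$-core. Applying $(\mathrm P_\beta)$ with $s=\zeta$ to the induced subgraphs of $G$ gives (A4). Proposition~\ref{prop:step} then yields $(\mathrm P_{\beta+1})$. Finally, a graph that satisfies (A1) has no $(1,\omega+1)$-core, so $(\mathrm P_{\omega+1})$ proves the theorem for $T_m$, and hence for every tree of radius at most two.

If $F$ is a path, we root it at an end and apply Theorem~\ref{thm:pathinduced}.

For a disconnected forest $F$, we use induction on $\omega$ and then on the number of components. Let $F_1$ be a component of $F$. We may assume that $G$ has a rainbow induced copy $Q$ of $F_1$, as otherwise the connected case applies. Delete the colour classes that meet $Q$ and the neighbourhoods of the vertices of $Q$. The deleted set has polylogarithmic chromatic number, by induction on $\omega$. What remains has no rainbow induced copy of $F-V(F_1)$, so its chromatic number is polylogarithmic too. \qed

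\section{Covers by independent sets with no private path}\label{sec:cover}

We finish with the construction for Theorem~\ref{thm:cover}. It uses two known ingredients: an orientation of the Zykov graphs~\cite{Zyk} in which directed paths are unique (see~\cite{CHMS}), and the bound of Harner and Entringer~\cite{HE} on the chromatic number of line digraphs. We include the short arguments for both.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $D_1$ be a single vertex. To obtain $D_{k+1}$, take disjoint copies of $D_1,\dots,D_k$, and for each choice of one vertex from each copy, add a new vertex with an arc to each chosen vertex. By induction, $D_k$ is acyclic and has at most one directed path from any vertex to any other. In particular, it has no triangle. Also $\chi(D_k)\ge k$. Indeed, in a proper colouring of $D_{k+1}$ we can choose vertices with distinct colours in the $k$ copies, and the corresponding new vertex needs a further colour.

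Let $D=D_k$. The vertices of $G$ are the triples $(a,b,c)$ such that $ab$ and $bc$ are arcs of $D$, and the edges of $G$ are the pairs of the form $\{(a,b,c),(b,c,d)\}$. Sending each triple to its middle vertex is a homomorphism to the underlying graph of $D$, so $G$ is triangle-free.

Take a proper colouring of $G$ with $q$ colours. For an arc $ab$, let $S(ab)$ be the set of colours of the triples $(a,b,x)$. If $ab$ and $bc$ are arcs, then the colour of $(a,b,c)$ lies in $S(ab)\setminus S(bc)$. For a vertex $a$, let $\mathscr S(a)$ be the family of the sets $S(ax)$ over all arcs $ax$. For every arc $ab$, we then have $S(ab)\in\mathscr S(a)\setminus\mathscr S(b)$. So $\mathscr S$ is a proper colouring of $D$, and $k\le2^{2^q}$. Hence $\chi(G)$ tends to infinity with $k$.

For $z\in V(D)$, let $X_z$ be the set of triples $(a,b,c)$ such that $D$ has a directed path of even length, possibly zero, from $b$ to $z$. Let $\A=\{X_z:z\in V(D)\}$. This family covers $V(G)$, since $(a,b,c)\in X_b$. Each $X_z$ is independent: if it contained both $(a,b,c)$ and $(b,c,d)$, there would be two directed paths from $b$ to $z$, of different parities.

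Finally, let $u$ and $w$ be two neighbours of a vertex $(a,b,c)$. Each of them has middle vertex $a$ or $c$. If their middle vertices are equal, then they belong to the same members of $\A$. Otherwise, name them so that $u$ has middle vertex $a$ and $w$ has middle vertex $c$. A directed path of even length from $c$ to $z$ extends, through the arcs $ab$ and $bc$, to one from $a$ to $z$. So $w\in X_z$ implies $u\in X_z$.
\end{proof}

\end{document}
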